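\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,graphicx}

\DeclareMathOperator{\lat}{lat}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\bigfree}{\raisebox{-0.6ex}{\scalebox{2}{$\ast$}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rigidity of Free Products of Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Kurosh-type rigidity theorem for free products of Banach lattices. Let $(X_i)_{i\in I}$ be a family of Banach lattices of dimension at least three, each of which is $\sigma$-Dedekind complete or has no sublattice isomorphic to $C([0,1])$, and suppose that only finitely many of them are spanned by their atoms. Then every decomposition of their free product, up to lattice isomorphism and with arbitrary factors, is obtained by grouping the $X_i$. This classifies such free products up to isomorphism and gives an exact formula for their Banach--Mazur distance. For instance, the free powers of $L_1[0,1]$ are pairwise non-isomorphic as Banach lattices. We also show that any two isometric free decompositions of an arbitrary Banach lattice have a common refinement. It follows that every Banach lattice with order continuous dual is, in a unique way, a finite isometric free product of indecomposable ones.
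\end{abstract}

\subjclass[2020]{46B42, 46M15, 46A40, 54B10}

\keywords{Banach lattice; Free product; Unique factorization; Kurosh theorem; Fan}

\maketitle

\section{Introduction}

The aim of this paper is to determine how much a free product of Banach lattices remembers about its factors. For groups the answer comes from the theorem of Kurosh, which implies that a decomposition into freely indecomposable factors is essentially unique \cite{LS}. Theorems of the same type have been proved for several classes of von Neumann algebras, beginning with the work of Ozawa \cite{Ozawa}; see also \cite{HU,IPP}. For abelian lattice-ordered groups, Powell and Tsinakis showed that a non-trivial free product is never a non-trivial direct sum \cite{PT}.

Free products of Banach lattices were constructed by Mart\'inez-Fern\'andez and Tradacete in \cite{MT}, and their order structure was studied further in \cite{MT2}. The representation $C(K)\ast C(L)\simeq C(K\ast L)$ from \cite{MT} shows that uniqueness fails badly in general. The lattices $\R\ast\R$ and $\R\ast\R^2$ are both isomorphic to $C([0,1])$. By the Double Suspension Theorem, the free product of six copies of $\R^2$ has a free factor $C(M)$, where $M$ is the Poincar\'e homology sphere. On the positive side, it is shown in \cite{MT} that $L_p(\mu)$ is not a non-trivial free product, and that if $\FBL[\ell_1]$ is a free product of two free Banach lattices, then one of them is isomorphic to $\FBL[\ell_1]$. These results do not decide whether $L_1\ast L_1$ is isomorphic to $L_1\ast L_1\ast L_1$, or what the free factors of these lattices are.

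Our main result, Theorem~\ref{thm:main}, shows that the free products of most classical Banach lattices are rigid. We call a Banach lattice \emph{totally disconnected} if its principal ideals are represented on totally disconnected compact spaces. This class contains all $\sigma$-Dedekind complete Banach lattices, hence all order continuous ones, and all Banach lattices with no sublattice isomorphic to $C([0,1])$. Suppose that the $X_i$ are totally disconnected, that they have dimension at least three, and that only finitely many of them are spanned by their atoms. We prove that every lattice isomorphism
\[
\bigfree_{i\in I}X_i\simeq\bigfree_{j\in\Lambda}Y_j
\]
determines a partition $(I_j)_{j\in\Lambda}$ of $I$ such that $Y_j\simeq\bigfree_{i\in I_j}X_i$, with no loss in the isomorphism constant. Nothing is assumed about the lattices $Y_j$, and the index sets are arbitrary. Thus the theorem lists all the free factors of these products. In particular, a free product of spaces $L_p[0,1]$ determines the exponents that occur in it, together with their multiplicities.

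The proof is topological, although lattices such as $L_1[0,1]$ have no non-zero real-valued homomorphisms. We pass to countable sublattices adapted to both decompositions. The homomorphisms of such a sublattice form a restricted product of fans. A second free decomposition produces a flow on this space, by rescaling one of the new factors, and we show that no flow can move a coordinate off its ray. The idea that products of branched one-dimensional spaces remember their coordinates goes back to Borsuk \cite{Borsuk}; see also \cite{Cauty,Patkowska}. Branching is enough for finitely many factors. It is not enough for infinitely many, since a countable power of a triod is a Hilbert cube \cite{West}, and there we use the failure of local connectedness instead.

We then turn to isometric decompositions, where no hypothesis on the factors is needed. Any two isometric free decompositions of a Banach lattice have a common refinement (Theorem~\ref{thm:refinement}). This is a lattice counterpart of Cunningham's theorem that the $L$-projections of a Banach space commute \cite{Cunningham}. It yields existence and uniqueness of a finite decomposition into indecomposable factors whenever the dual is order continuous.

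The examples above show that the conditions on dimension and connectedness cannot be dropped from the main theorem. We do not settle the case of infinitely many factors spanned by atoms. Free Banach lattices of dimension greater than two do not satisfy our hypotheses, and we do not address the question about arbitrary decompositions of $\FBL[\ell_1]$ raised in \cite{MT}.

Section~\ref{sec:preliminaries} fixes notation and collects the facts we need about free products. Totally disconnected lattices are discussed in Section~\ref{sec:disconnected}. In Section~\ref{sec:spectrum} we compute the spectrum of an adapted sublattice, and in Section~\ref{sec:flows} we study its flows. The main theorem and its consequences are proved in Section~\ref{sec:rigidity}, and Section~\ref{sec:isometric} deals with isometric decompositions.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Free products}
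The free product $X=\bigfree_{i\in I}X_i$ is a Banach lattice which contains each $X_i$ as a closed sublattice and has the following property. Every uniformly bounded family of lattice homomorphisms $T_i:X_i\to Y$ has a unique extension to a lattice homomorphism $X\to Y$, and the extension has norm $\sup_i\|T_i\|$. Free products are commutative and associative. We use three further facts from \cite[Propositions 3.7 and 3.14, Corollary 4.7]{MT}.
\begin{itemize}
\item The sublattice $\lat(\bigcup_iX_i)$ is dense in $X$.
\item The unit ball of $X$ is the closed solid convex hull of $\bigcup_iB_{X_i}$.
\item If $N_i\subseteq X_i$ are closed ideals, then the quotient of $X$ by the closed ideal that they generate is lattice isometric to $\bigfree_i(X_i/N_i)$.
\end{itemize}

For $S\subseteq I$, let $X_S$ be the closed sublattice generated by the $X_i$ with $i\in S$. It is the free product of these factors. Let $P_S:X\to X_S$ be the contractive lattice projection which annihilates the other factors, and put $P_i=P_{\{i\}}$. By density, $P_Ff\to f$ as $F$ runs through the finite subsets of $I$, and each $f\in X$ lies in $X_S$ for some countable $S$. Writing $\Id(M)$ for the closed ideal generated by a set $M$, we have
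\[
\ker P_S=\Id(X_{I\setminus S}).
\]
Indeed, one inclusion is clear. For the other, the quotient map $q$ by $\Id(X_{I\setminus S})$ satisfies $q=qP_S$ on every factor, hence on $X$.

Let $\U$ be the set of all sums $u=\sum_iu_i$ with $u_i\in(X_i)_+$ and $\sum_i\|u_i\|<\infty$. Note that $u_i=P_iu$. A statement closely related to part (3) of the next lemma appears in \cite{MT2}.

\begin{lemma}\label{lem:domination}
Let $X=\bigfree_{i\in I}X_i$.
\begin{enumerate}
\item For $f\in X$ and $\varepsilon>0$ there is $u\in\U$ with $|f|\leq u$ and $\sum_i\|u_i\|\leq\|f\|+\varepsilon$.
\item Every positive functional $\varphi$ on $X$ satisfies $\|\varphi\|=\sup_i\|\varphi|_{X_i}\|$.
\item For $f\in X$ there are $u\in\U$ and $f_n\in\lat(\bigcup_iX_i)$ with $|f-f_n|\leq u/n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the set of elements dominated by some $u\in\U$ with $\sum_i\|u_i\|\leq1$. It is solid and convex and contains every $B_{X_i}$, so it is dense in $B_X$. Hence $f=\sum_kc_kg_k$ with $g_k\in C$, $c_k\geq0$ and $\sum_kc_k\leq\|f\|+\varepsilon$. Adding the corresponding majorants gives (1), and (2) follows from (1). For (3), choose $f_n$ with $\|f-f_n\|\leq2^{-n}$ and apply (1) to $\sum_nn|f-f_n|$.
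\end{proof}

\subsection{Spectra of countable sublattices}
A \emph{rational sublattice} of a Banach lattice $E$ is a non-empty subset closed under sums, rational multiples and the lattice operations. If $L$ is a countable rational sublattice, its \emph{spectrum} $\Sigma(L)$ is the set of all $\mathbb Q$-linear lattice homomorphisms $L\to\R$, with the metrizable topology of pointwise convergence. Since $L$ is contained in a principal ideal of $E$, which is a space $C(K)$ by Kakutani's theorem, $\Sigma(L)$ separates the points of $L$.

A \emph{ray} of $\Sigma(L)$ is a set $r=\{t\omega:t>0\}$ with $\omega\neq0$. Its closure $r\cup\{0\}$ is a \emph{closed ray}, and is homeomorphic to $[0,\infty)$. A \emph{limit ray} is a ray which is not open in $\Sigma(L)$. By scaling, every point of a limit ray is a limit of points outside it. We say that $\Sigma(L)$ is a \emph{fan} if every path in $\Sigma(L)\setminus\{0\}$ stays in one ray.

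\subsection{Notation}
All Banach lattices are real, and $\simeq$ denotes lattice isomorphism. The principal ideal generated by $u\in E_+$ is $E_u$. A \emph{component} of $u$ is an element $p$ with $p\wedge(u-p)=0$. An \emph{atom} is an element $p>0$ with $\dim E_p=1$. The closed linear span of the atoms is a closed ideal $E^a$, and $E$ is called \emph{discrete} if $E=E^a$. Thus $c_0$, $\ell_p$ with $p<\infty$, and the finite-dimensional lattices are discrete. The spaces $L_p[0,1]$ and the infinite-dimensional spaces $C(K)$ are not. We refer to \cite{MN} for standard facts on Banach lattices.

\section{Totally Disconnected Banach Lattices}\label{sec:disconnected}

\begin{definition}
A Banach lattice $E$ is \emph{totally disconnected} if, for every $u>0$, the compact space $K$ in the representation $E_u=C(K)$ is totally disconnected. Equivalently, whenever $0\leq x\leq u$ and $\varepsilon>0$, there is a linear combination $s$ of components of $u$ with $|x-s|\leq\varepsilon u$.
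\end{definition}

These are the Banach lattices in which the weak form of Freudenthal's spectral theorem holds; see \cite{Lavric}. For part (3) below, compare the study of embeddings of spaces of continuous functions by Lotz and Rosenthal \cite{LR}.

\begin{proposition}\label{prop:examples}
A Banach lattice $E$ is totally disconnected in each of the following cases.
\begin{enumerate}
\item $E$ is $\sigma$-Dedekind complete.
\item $E=C(K)$, where $K$ is totally disconnected.
\item $E$ has no closed sublattice isomorphic to $C([0,1])$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (1) is Freudenthal's theorem. For the other cases, fix $0\leq x\leq u$ and $\varepsilon>0$.

In case (2), the $\sigma$-compact open set $\{u>0\}$ has a countable partition into clopen subsets of $K$ on which $x/u$ oscillates by less than $\varepsilon$. Group these into finitely many open sets $V_k$, so that $|x/u-k\varepsilon|\leq2\varepsilon$ on $V_k$. The functions $u\chi_{V_k}$ are continuous components of $u$, and $|x-\sum_kk\varepsilon\,u\chi_{V_k}|\leq2\varepsilon u$.

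In case (3), the representation of $E_u$ gives a lattice homomorphism $\pi:C([0,1])\to E$ which sends the constant function $1$ to $u$ and the identity function to $x$. Put
\[
\rho(t)=\inf\{\|\pi g\|:\ g\geq0,\ g\geq1\text{ on a neighborhood of }t\}.
\]
For $c>0$ the set $K_c=\{\rho\geq c\}$ is closed. If it were uncountable, there would be a continuous $\sigma:[0,1]\to[0,1]$ with $\sigma(K_c)=[0,1]$. Then $\|\pi(g\circ\sigma)\|\geq c\|g\|_\infty$ for every $g$, so $g\mapsto\pi(g\circ\sigma)$ would embed $C([0,1])$ as a closed sublattice. Hence $\rho$ vanishes outside a countable set.

Suppose that $0<t<1$ and $\rho(t)=0$, and let $g_{t,n}(s)=\min\{1,n(s-t)^+\}$. If $g\geq0$ and $g\geq1$ near $t$, then
\[
|g_{t,n}-g_{t,m}|\leq g\qquad\text{and}\qquad g_{t,n}\wedge(1-g_{t,n})\leq g
\]
for large $n,m$. Therefore $\pi g_{t,n}$ converges to a component $p_t$ of $u$. Choose $0=t_0<t_1<\dots<t_k<t_{k+1}=1$ with gaps smaller than $\varepsilon$ and $\rho(t_l)=0$ for $1\leq l\leq k$. For large $n$, the function $\sum_{l=1}^k(t_l-t_{l-1})g_{t_l,n}$ is within $2\varepsilon$ of the identity function. Passing to the limit,
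\[
\Big|x-\sum_{l=1}^k(t_l-t_{l-1})p_{t_l}\Big|\leq2\varepsilon u.\qedhere
\]
\end{proof}

\begin{definition}
A countable rational sublattice $L$ of $E$ is \emph{rich} if the following two conditions hold.
\begin{enumerate}
\item If $u,x_1,\dots,x_k\in L$, $|x_l|\leq u$ and $n\in\mathbb N$, then there are disjoint $p_1,\dots,p_m\in L_+$ with sum $u$, and rational numbers $c_{lr}$, such that $|x_l-\sum_rc_{lr}p_r|\leq u/n$ for every $l$.
\item Every non-zero element of $L_+$ which is not an atom of $E$ is the sum of two disjoint non-zero elements of $L_+$.
\end{enumerate}
\end{definition}

If $E$ is totally disconnected, the elements required in (1) and (2) always exist in $E$. We shall use repeatedly that if $p\in L$ is a component of $u\in L_+$ and $\omega\in\Sigma(L)$, then $\omega(p)$ is either $0$ or $\omega(u)$.

\begin{lemma}\label{lem:fan}
Let $L$ be a rich sublattice of $E$. Then $\Sigma(L)$ is a fan. It has at least three rays if $L$ contains three disjoint non-zero elements, and it has a limit ray if $L\not\subseteq E^a$.
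\end{lemma}

\begin{proof}
Let $s\mapsto\omega^s$ be a path in $\Sigma(L)\setminus\{0\}$. By compactness there is $u\in L_+$ with $\omega^s(u)>0$ for all $s$. Fix $x\in L$ and put $v=u+|x|$. For a component $p\in L$ of $v$, the continuous function $\omega^s(p)/\omega^s(v)$ takes values in $\{0,1\}$, so it is constant. By richness, $\omega^s(x)/\omega^s(v)$ and $\omega^s(u)/\omega^s(v)$ are constant too. Hence $\omega^s(x)/\omega^s(u)$ is constant for every $x$, and the path stays in one ray.

A homomorphism which is non-zero on one of three disjoint elements vanishes on the other two. This gives the three rays.

Finally, suppose that $L\not\subseteq E^a$. Using the image of $L$ in $E/E^a$, we find a non-zero $\omega\in\Sigma(L)$ which vanishes on $L\cap E^a$. Given $x_1,\dots,x_k\in L$, choose $u\in L$ with $|x_l|\leq u$ and $\omega(u)>0$. For $n\in\mathbb N$, take $p_1,\dots,p_m$ as in the definition of richness. Exactly one of them, say $p_1$, satisfies $\omega(p_1)=\omega(u)$. It is not an atom, so it is a sum of two disjoint non-zero elements of $L_+$. One of these, say $p$, has $\omega(p)=0$. Choose $\omega'\in\Sigma(L)$ with $\omega'(p)>0$, normalized by $\omega'(u)=\omega(u)$. Then $\omega'$ is not on the ray of $\omega$. It agrees with $\omega$ on $p_1,\dots,p_m$, so
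\[
|\omega'(x_l)-\omega(x_l)|\leq2\omega(u)/n\qquad(1\leq l\leq k).
\]
Thus the ray of $\omega$ is not open.
\end{proof}

\section{The Spectrum of a Free Product}\label{sec:spectrum}

In this section $X=\bigfree_{i\in I}X_i$ is an arbitrary free product. For a countable rational sublattice $L\subseteq X$, put $L_i=L\cap X_i$, and let $L^0$ be the rational sublattice generated by $\bigcup_iL_i$. For $\omega\in\Sigma(L)$ we write $\omega_i=\omega|_{L_i}$.

\begin{definition}
The sublattice $L$ is \emph{adapted} to the decomposition if $P_i(L)\subseteq L$ for all $i$ and, for every $f\in L$, there are $f_n\in L^0$ and $u\in L\cap\U$ with
\begin{equation}\label{eq:approx}
|f-f_n|\leq u/n\qquad(n\in\mathbb N).
\end{equation}
\end{definition}

The next lemma is a form of the fact, proved in \cite{MT2}, that the Archimedean vector lattice free product embeds into the Banach lattice free product. We give a direct argument.

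\begin{lemma}\label{lem:extension}
For every family $(\omega_i)\in\prod_i\Sigma(L_i)$ there is a unique element of $\Sigma(L^0)$ which extends all the $\omega_i$.
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^m$ be finite tuples from $L_{i_1},\dots,L_{i_m}$, where the indices are distinct, and put $a^k=\omega_{i_k}(x^k)$. It suffices to prove that, for a lattice-linear expression $\Phi$ with rational coefficients,
\[
\Phi(a^1,\dots,a^m)\neq0\quad\Longrightarrow\quad\Phi(x^1,\dots,x^m)\neq0.
\]
Choose open neighborhoods $O_k$ of $a^k$ such that $\Phi$ has no zeros on $O_1\times\dots\times O_m$. We claim that there are a probability measure $\mu_k$ and a lattice homomorphism $\pi_k:X_{i_k}\to L_1(\mu_k)$ such that the vector function $\pi_kx^k$ takes its values in $O_k$.

If $a^k=0$, take $\pi_k=0$. Otherwise, choose rational linear forms $\ell_1,\dots,\ell_p$ so that $g=(\ell_1\wedge\dots\wedge\ell_p)^+$ satisfies
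\[
g(a^k)>0\qquad\text{and}\qquad\{g>0\}\subseteq\bigcup_{t>0}tO_k=\bigcup_{t\in\mathbb Q,\,t>0}tO_k.
\]
Since $\omega_{i_k}(g(x^k))=g(a^k)$, the element $g(x^k)$ is non-zero. Take a positive functional which does not vanish on it. Kakutani's theorem for $AL$-spaces then gives a lattice homomorphism $\pi:X_{i_k}\to L_1(\mu)$ with $g(\pi x^k)=\pi g(x^k)\neq0$. Hence, for some $t>0$, the function $\pi x^k$ takes values in $tO_k$ on a set of finite positive measure. Restricting to this set, normalizing the measure and dividing by $t$ proves the claim.

Regard the $\pi_k$ as taking values in functions of independent variables. They extend to a lattice homomorphism $X\to L_1(\mu_1\otimes\dots\otimes\mu_m)$, and the image of $\Phi(x^1,\dots,x^m)$ is non-zero almost everywhere.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Let $L$ be adapted.
\begin{enumerate}
\item For $\omega\in\Sigma(L)$ and $u\in L\cap\U$ we have $\omega(u)=\sum_i\omega_i(u_i)$.
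\item The map $\omega\mapsto(\omega_i)$ is a bijection of $\Sigma(L)$ onto the set of families in $\prod_i\Sigma(L_i)$ such that $\sum_i\omega_i(u_i)<\infty$ for all $u\in L\cap\U$.
\item A sequence $(\omega^k)$ converges to $\omega$ in $\Sigma(L)$ if and only if $\omega^k_i\to\omega_i$ for every $i$ and $\sup_k\omega^k(u)<\infty$ for every $u\in L\cap\U$.
\end{enumerate}
In particular, if $I$ is finite, then $\Sigma(L)$ is homeomorphic to $\prod_i\Sigma(L_i)$.
\end{proposition}

\begin{proof}
Given $u\in L\cap\U$, choose $f_n\in L^0$ and $v\in L\cap\U$ with $|u-f_n|\leq v/n$. If $F$ is finite and $f_n\in X_F$, then applying $P_{I\setminus F}$ gives
\[
0\leq u-\sum_{i\in F}u_i\leq P_{I\setminus F}v/n\leq v/n.
\]
This proves (1).

For $f\in L^0$, the value $\omega(f)$ is a continuous function of finitely many of the $\omega_i$. For $f\in L$, inequality \eqref{eq:approx} gives $|\omega(f)-\omega(f_n)|\leq\omega(u)/n$. These two observations prove (3) and the injectivity in (2).

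Now let $(\omega_i)$ be a family as in (2), and let $\omega$ be its extension to $L^0$ given by Lemma~\ref{lem:extension}. Suppose that $g\in L^0$, $u\in L\cap\U$ and $|g|\leq u/n$. Choosing a finite $F$ with $g\in X_F$ and applying $P_F$, we get $|g|\leq\frac1n\sum_{i\in F}u_i$. Both sides belong to $L^0$, so
\[
|\omega(g)|\leq\frac1n\sum_i\omega_i(u_i).
\]
Consequently, for $f\in L$, the limit $\lim_n\omega(f_n)$ exists and does not depend on the choices made in \eqref{eq:approx}. This limit defines an extension of $\omega$ to $L$. It preserves the operations, because sums, rational multiples and suprema of approximating sequences again satisfy \eqref{eq:approx}.
\end{proof}

\section{Flows on Products of Fans}\label{sec:flows}

Throughout this section $L$ is adapted, $\Sigma=\Sigma(L)$ and $\Sigma_i=\Sigma(L_i)$. The set $I_L=\{i:L_i\neq\{0\}\}$ is countable. We assume that
\begin{equation}\label{eq:H}\tag{H}
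\begin{gathered}
\text{for every $i\in I_L$, the space $\Sigma_i$ is a fan with at least three rays,}\\
\text{and all but finitely many of these fans have a limit ray.}
\end{gathered}
\end{equation}
Points of $\Sigma$ will be specified by their coordinates, and convergence will be checked by Proposition~\ref{prop:spectrum}. In particular, we may change finitely many coordinates of a point arbitrarily, and we may replace any set of coordinates by zero.

For $\xi,\eta\in\Sigma$, define a path $[\xi,\eta]$ as follows. If $\xi_i$ and $\eta_i$ lie on a common closed ray, its $i$th coordinate at time $s$ is $(1-s)\xi_i+s\eta_i$. Otherwise it is $(1-2s)\xi_i$ for $s\leq1/2$ and $(2s-1)\eta_i$ for $s\geq1/2$. For $u\in L\cap\U$ we have
\begin{equation}\label{eq:path}
[\xi,\eta](s)(u)\leq\xi(u)+\eta(u),
\end{equation}
so this is a continuous path in $\Sigma$ from $\xi$ to $\eta$.

Let $R(\omega)$ be the set of pairs $(i,r)$ such that $r$ is a limit ray of $\Sigma_i$ and $\omega_i\in r$. We first show that the inclusions between these sets can be read from the topology of $\Sigma$.

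\begin{definition}
A sequence $\eta^n\to\eta$ is \emph{linked} to $\eta$ if there are paths from $\eta^n$ to $\eta$ which converge uniformly to the constant path at $\eta$. We write $\xi\succeq\eta$ if there is a path $\gamma$ from $\xi$ to $\eta$ with the following property: whenever paths $\gamma_n$ start at $\xi$ and converge uniformly to $\gamma$, the sequence $\gamma_n(1)$ is linked to $\eta$.
\end{definition}

Uniform convergence of paths does not depend on the choice of a compatible metric. Hence every homeomorphism of $\Sigma$ preserves the relation $\succeq$.

\begin{lemma}\label{lem:order}
For $\xi,\eta\in\Sigma$, we have $\xi\succeq\eta$ if and only if $R(\eta)\subseteq R(\xi)$.
\end{lemma}

\begin{proof}
Suppose that $R(\eta)\subseteq R(\xi)$, and take $\gamma=[\xi,\eta]$. Let $\gamma_n$ start at $\xi$ and converge uniformly to $\gamma$, and put $\eta^n=\gamma_n(1)$. We claim that, for each $i$, the points $\eta^n_i$ and $\eta_i$ lie on a common closed ray when $n$ is large. This is clear if $\eta_i=0$, or if the ray of $\eta_i$ is open. If $\eta_i$ lies on a limit ray $r$, then $\xi_i\in r$, and the $i$th coordinate of $\gamma$ never vanishes. For large $n$ the same is true of $\gamma_n$. As $\Sigma_i$ is a fan, $\eta_i^n\in r$. By the claim and \eqref{eq:path}, we have $[\eta^n,\eta](s_n)\to\eta$ for every sequence $(s_n)$ in $[0,1]$. Thus $(\eta^n)$ is linked to $\eta$.

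Conversely, suppose that $(i,r)\in R(\eta)\setminus R(\xi)$, and let $\gamma$ be any path from $\xi$ to $\eta$. Its $i$th coordinate must vanish at some time. Let $s_0<1$ be the last such time. Then
\[
\gamma(s)_i=c(s)\eta_i\qquad(s_0\leq s\leq1),
\]
where $c$ is continuous, $c(s_0)=0$ and $c(1)=1$. Choose $\alpha^n\in\Sigma_i\setminus r$ with $\alpha^n\to\eta_i$. Define $\gamma_n$ by replacing $c(s)\eta_i$ with $c(s)\alpha^n$ on $[s_0,1]$ and leaving the rest of $\gamma$ unchanged. These paths start at $\xi$ and converge uniformly to $\gamma$. If $\gamma_n(1)$ were linked to $\eta$, then for large $n$ we would obtain a path from $\alpha^n$ to $\eta_i$ in $\Sigma_i\setminus\{0\}$. This is impossible in a fan.
\end{proof}

By a \emph{flow} we mean a group $(h_t)_{t\in\R}$ of homeomorphisms, with $h_{s+t}=h_sh_t$, whose orbits $t\mapsto h_t\omega$ are continuous.

\begin{proposition}\label{prop:flow}
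Assume \eqref{eq:H}, and let $(h_t)$ be a flow on $\Sigma$. Then
\[
(h_t\omega)_i\in(0,\infty)\,\omega_i\qquad(\omega\in\Sigma,\ i\in I,\ t\in\R).
\]
\end{proposition}

\begin{proof}
Since the $\Sigma_i$ are fans, it is enough to show that each of the sets
\[
W_i=\{\omega\in\Sigma:\omega_i=0\}\qquad(i\in I_L)
\]
is invariant under the flow.

Suppose first that $\Sigma_i$ has a limit ray $r$. Let $\xi$ be a point with $\xi_i\in r$ and all other coordinates zero. By Lemma~\ref{lem:order}, the points $\omega$ with $R(\omega)=\emptyset$ are the minimal ones for the preorder $\succeq$. The points for which $R(\omega)$ is a singleton are the minimal ones among the rest. Hence $R(h_t\xi)$ is a singleton for every $t$. For small $|t|$, the fan property gives $(h_t\xi)_i\in r$, and therefore $R(h_t\xi)=\{(i,r)\}$. It follows that the set
\[
O_r=\{\omega:\omega_i\in r\}=\{\omega:\omega\succeq\xi\}
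\]
satisfies $h_t(O_r)=O_r$ for small $|t|$, hence for all $t$. Thus $W_i=\overline{O_r}\setminus O_r$ is invariant.

It remains to treat the finite set $I_0$ of those $i\in I_L$ for which $\Sigma_i$ has no limit ray. Fix $i\in I_0$ and a finite set $F$ with $I_0\subseteq F\subseteq I_L$, and put $n=|F|$. By the first part, the set
\[
\Sigma_F=\{\omega:\omega_k=0\text{ for all }k\notin F\}=\prod_{k\in F}\Sigma_k
\]
is invariant. Call $\omega\in\Sigma_F$ \emph{regular} if $\omega_k\neq0$ for all $k\in F$. Call a product $\prod_{k\in F}r_k$ of rays a \emph{chamber}. Each chamber is homeomorphic to $\R^n$, and every path of regular points stays in one chamber.

Let $\Theta$ be a triod, that is, a union of three segments with a common endpoint $o$. We claim that $\omega\in\Sigma_F$ fails to be regular if and only if there is a continuous injection
\[
g:\Theta\times[0,1]^{n-1}\to\Sigma_F\qquad\text{with}\qquad g(o,0)=\omega.
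\]
If $\omega_k=0$, map $\Theta$ onto initial segments of three closed rays of $\Sigma_k$. In each remaining coordinate $l$, use a segment of a closed ray starting at $\omega_l$. Conversely, suppose that $\omega$ is regular and that $g$ exists. After shrinking the domain around $(o,0)$, the image consists of regular points, so it lies in one chamber. But $\Theta\times[0,1]^{n-1}$ admits no continuous injection into $\R^n$. Indeed, by invariance of domain, the image of two of its three sheets would contain a neighborhood of some point in the image of their common edge, and that neighborhood would meet the image of the rest of the third sheet. This proves the claim.

The flow therefore preserves the set of regular points of $\Sigma_F$. By continuity of the orbits, it preserves each chamber, and so also the closure of each chamber. A point $\omega\in\Sigma_F$ belongs to $W_i$ exactly when it lies in the closures of two chambers whose $i$th rays differ. Hence $W_i\cap\Sigma_F$ is invariant.

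Finally, every $\omega\in W_i$ is the limit of its truncations to an increasing sequence of such sets $F$ with union $I_L$. Since $W_i$ is closed, it is invariant.
\end{proof}

\section{Free Factors up to Isomorphism}\label{sec:rigidity}

For a second free product $Y=\bigfree_{j\in\Lambda}Y_j$, we write $Q_j$ for the canonical projection onto $Y_j$.

\begin{theorem}\label{thm:main}
Let $(X_i)_{i\in I}$ be a family of totally disconnected Banach lattices of dimension at least three, only finitely many of which are discrete. Let $(Y_j)_{j\in\Lambda}$ be any family of non-zero Banach lattices, and let
\[
T:X=\bigfree_{i\in I}X_i\longrightarrow Y=\bigfree_{j\in\Lambda}Y_j
\]
be a lattice isomorphism. Then there is a unique partition $(I_j)_{j\in\Lambda}$ of $I$ into non-empty sets such that
\[
T\big(\Id(X_{I_j})\big)=\Id(Y_j)\qquad(j\in\Lambda).
\]
Moreover, $Q_jT$ restricts to a lattice isomorphism from $X_{I_j}=\bigfree_{i\in I_j}X_i$ onto $Y_j$, whose inverse is the restriction of $P_{I_j}T^{-1}$.
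\end{theorem}

\begin{proof}
We begin with the case $Y=A\ast B$. Identify $X$ and $Y$ as vector lattices by means of $T$, so that their norms become equivalent. Let $P_A$ and $P_B$ be the canonical projections. We shall find $S\subseteq I$ such that
\begin{equation}\label{eq:two}
\Id(X_S)=\Id(A)\qquad\text{and}\qquad\Id(X_{I\setminus S})=\Id(B).
\end{equation}

Every countable subset of $X$ is contained in a countable rational sublattice $L$ with the following properties.
\begin{enumerate}
\item[(a)] $L$ is adapted to both decompositions.
\item[(b)] Each $L_i$ is rich in $X_i$.
\item[(c)] If $L_i\neq\{0\}$, then $L_i$ contains three disjoint non-zero elements. If in addition $X_i$ is not discrete, then $L_i\not\subseteq X_i^a$.
\end{enumerate}
Indeed, for each finite set of elements already chosen, these conditions ask for countably many further elements. They exist by Lemma~\ref{lem:domination}(3) and the hypotheses on the $X_i$; here we use that $\lat(\bigcup_iX_i)$ is also the rational sublattice generated by $\bigcup_iX_i$. So we can close off in countably many steps. In the same way, we can make $L$ invariant under one more prescribed operator.

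Fix such an $L$ and put $\Sigma=\Sigma(L)$. By Lemma~\ref{lem:fan}, condition \eqref{eq:H} holds. Coordinates will always refer to the decomposition $(X_i)$. For $\omega\in\Sigma$, let $\omega^A=\omega P_A$ and $\omega^B=\omega P_B$, and put
\[
\Sigma^A=\{\omega^A:\omega\in\Sigma\},\qquad\Sigma^B=\{\omega^B:\omega\in\Sigma\}.
\]
Proposition~\ref{prop:spectrum}, applied to $A\ast B$, shows that $\omega\mapsto(\omega^A,\omega^B)$ is a homeomorphism of $\Sigma$ onto $\Sigma^A\times\Sigma^B$. Denote its inverse by $(\alpha,\beta)\mapsto\alpha\ast\beta$. Then
\[
h_t(\alpha\ast\beta)=\alpha\ast(e^t\beta)
\]
defines a flow on $\Sigma$, and $h_t\omega\to\omega^A$ as $t\to-\infty$. By Proposition~\ref{prop:flow}, and by the same argument with $A$ and $B$ interchanged,
\begin{equation}\label{eq:rays}
(\omega^A)_i,\ (\omega^B)_i\in[0,\infty)\,\omega_i\qquad(\omega\in\Sigma,\ i\in I).
\end{equation}

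Suppose that $\omega=\alpha\ast\beta$ has exactly one non-zero coordinate. Proposition~\ref{prop:flow} gives $h_1\omega=c\,\omega$ for some $c>0$. Thus $\alpha=c\alpha$ and $e\beta=c\beta$, which forces $\alpha=0$ or $\beta=0$. Hence every such $\omega$ belongs to $\Sigma^A\cup\Sigma^B$.

We claim that there are no $i\in I$, $\alpha\in\Sigma^A$ and $\beta\in\Sigma^B$ with both $\alpha_i\neq0$ and $\beta_i\neq0$. Otherwise, \eqref{eq:rays} applied to $\alpha\ast\beta$ shows that $\alpha_i$ and $\beta_i$ lie on the same ray $r$. Let $\omega$ be a point whose only non-zero coordinate is $\omega_i$, with $\omega_i\notin r$. If $\omega\in\Sigma^A$, then \eqref{eq:rays} applied to $\omega\ast\beta$ gives $\omega_i\in r$. If $\omega\in\Sigma^B$, the same follows from $\alpha\ast\omega$. This contradiction proves the claim.

Since $\Sigma$ separates the points of $L$, the claim says that for each $i$ either $P_A(L_i)=\{0\}$ or $P_B(L_i)=\{0\}$. As $L$ can be chosen to contain any two given elements, for each $i$ either $P_A(X_i)=\{0\}$ or $P_B(X_i)=\{0\}$. Put
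\[
S=\{i\in I:P_B(X_i)=\{0\}\}.
\]
Then $\Id(X_S)\subseteq\ker P_B=\Id(A)$ and $\Id(X_{I\setminus S})\subseteq\ker P_A=\Id(B)$.

For the reverse inclusions, let $a\in A$. Choose $L$ as above, containing $a$ and invariant under $P_{I\setminus S}$. Let $\omega\in\Sigma$ and $\eta=\omega P_{I\setminus S}$. For $i\in S$ we have $\eta_i=0$, so $(\eta^A)_i=0$ by \eqref{eq:rays}. For $i\notin S$ we have $(\eta^A)_i=0$ because $P_A(X_i)=\{0\}$. Hence $\eta^A=0$, and
\[
\omega(P_{I\setminus S}a)=\eta(a)=\eta^A(a)=0.
\]
As $\omega$ was arbitrary, $a\in\ker P_{I\setminus S}=\Id(X_S)$. The same argument shows that $B\subseteq\Id(X_{I\setminus S})$, and \eqref{eq:two} is proved.

We now consider a general family $(Y_j)$. For each $j$, apply \eqref{eq:two} with $A=Y_j$ and $B$ the free product of the other factors. We obtain a set $I_j\subseteq I$ with
\[
T\big(\Id(X_{I_j})\big)=\Id(Y_j)\qquad\text{and}\qquad T(\ker P_{I_j})=\ker Q_j.
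\]
Note that $X_i\subseteq\Id(X_S)$ if and only if $i\in S$. Therefore $I_j$ is uniquely determined, and it is non-empty because $Y_j\neq\{0\}$. If $k\neq j$, then $\Id(Y_k)\subseteq\ker Q_j$, so $I_k\subseteq I\setminus I_j$. The ideals $\Id(Y_j)$ generate $Y$, so the sets $I_j$ cover $I$. Finally, the equality $T(\ker P_{I_j})=\ker Q_j$ gives
\[
Q_jT=Q_jTP_{I_j}\qquad\text{and}\qquad P_{I_j}T^{-1}=P_{I_j}T^{-1}Q_j.
\]
Hence the two restrictions in the statement are inverse to each other.
\end{proof}

The case of a single factor extends the result for $L_p(\mu)$ in \cite[Proposition 7.1]{MT}.

\begin{corollary}\label{cor:indecomposable}
A totally disconnected Banach lattice is not lattice isomorphic to a free product of two non-zero Banach lattices.
\end{corollary}

\begin{proof}
Such a free product contains $\R\ast\R\simeq C([0,1])$ by \cite[Propositions 3.13 and 4.1]{MT}, so it is infinite-dimensional. Now apply Theorem~\ref{thm:main} with $|I|=1$.
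\end{proof}

Let $d(E,F)$ be the infimum of $\|T\|\|T^{-1}\|$ over all lattice isomorphisms $T:E\to F$, with $\inf\emptyset=\infty$.

\begin{corollary}\label{cor:distance}
Let $(X_i)_{i\in I}$ be a non-empty family as in Theorem~\ref{thm:main}. Let $(Y_j)_{j\in\Lambda}$ be non-zero Banach lattices, none of which is isomorphic to a free product of two non-zero Banach lattices. This holds, for instance, if they are totally disconnected. Then
\[
d\Big(\bigfree_{i\in I}X_i,\ \bigfree_{j\in\Lambda}Y_j\Big)=\inf_\sigma\ \sup_{i\in I}\,d(X_i,Y_{\sigma(i)}),
\]
where $\sigma$ runs through the bijections from $I$ onto $\Lambda$. In particular, the two free products are lattice isomorphic if and only if their factors are uniformly lattice isomorphic after a relabeling.
\end{corollary}

\begin{proof}
Given an isomorphism $T$ between the free products, the sets $I_j$ in Theorem~\ref{thm:main} must be singletons. The resulting isomorphisms between the factors have norm at most $\|T\|$, and their inverses have norm at most $\|T^{-1}\|$. Conversely, isomorphisms $T_i:X_i\to Y_{\sigma(i)}$ with $\|T_i\|\leq1$ and $\|T_i^{-1}\|\leq C$ extend to an isomorphism of the free products with the same bounds.
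\end{proof}

\begin{example}
For arbitrary index sets and exponents in $[1,\infty]$,
\[
\bigfree_{i\in I}L_{p_i}[0,1]\simeq\bigfree_{j\in\Lambda}L_{q_j}[0,1]
\]
if and only if there is a bijection $\sigma:I\to\Lambda$ with $p_i=q_{\sigma(i)}$ for all $i$. In particular, the free powers of $L_1[0,1]$ indexed by different cardinals are pairwise non-isomorphic, and every non-zero free factor of one of them is again such a power. Likewise, $\ell_{p_1}\ast\dots\ast\ell_{p_n}$ determines $n$ and the exponents, and its non-zero free factors are isomorphic to its subproducts. Corollary~\ref{cor:distance} also applies to arbitrary families of spaces $C(K_i)$, where the $K_i$ are infinite and totally disconnected.
\end{example}

\begin{remark}
The ideals in Theorem~\ref{thm:main} cannot be replaced by the factors themselves. In the representation $C(K)\ast C(L)\simeq C(K\ast L)$ of \cite[Theorem 6.2]{MT}, the first factor consists of the functions $[k,l,t]\mapsto(1-t)f(k)$. The homeomorphism $[k,l,t]\mapsto[k,l,t^2]$ induces an automorphism which carries this factor onto neither of the two factors.
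\end{remark}

\begin{remark}
The examples from \cite{MT} show that two of the hypotheses are needed. The lattice $C([0,1])\simeq\R\ast\R$ shows that total disconnectedness cannot be omitted. Factors of dimension one or two must be excluded because $\R\ast\R\simeq\R\ast\R^2$. The theorem also fails when all the factors have dimension two, since
\[
\bigfree_{i=1}^6\R^2\simeq C(S^5)\simeq C(S^1)\ast C(M),
\]
where $M$ is the Poincar\'e homology sphere, which is not a sphere. Our proof does not apply to infinitely many discrete factors, for example to $\bigfree_{n=1}^\infty\ell_2$. In view of \cite{West}, we do not expect rigidity in that case.
\end{remark}

\section{Isometric Decompositions}\label{sec:isometric}

In this section all free decompositions are isometric, and the factors are arbitrary Banach lattices. The norm now takes over the role of the topology, through Lemma~\ref{lem:domination}(2).

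\begin{lemma}\label{lem:ideal}
Suppose that $X=\bigfree_{i\in I}X_i=A\ast B$, and let $N=\Id(A)$. Then $P_i(N)\subseteq N$ for every $i$, and $N$ is the closed ideal generated by the sets $N\cap X_i$.
\end{lemma}

\begin{proof}
A positive functional vanishes on $A$ if and only if it vanishes on $N$. Also, every closed ideal is the intersection of the kernels of the positive functionals which vanish on it.

Let $\varphi,\psi\in X^*_+$, and suppose that $\varphi|_A=0$ and $\psi|_{X_i}\leq\varphi|_{X_i}$ for all $i$. We claim that $\psi|_A=0$. Put $\chi=\psi P_A$ and $\alpha=\|\psi|_A\|$. Applying Lemma~\ref{lem:domination}(2) first to $(X_i)$ and then to $(A,B)$, we get for every $t>0$
\[
(t+1)\alpha\leq\|t\chi+\psi\|\leq\|t\chi+\varphi\|=\max\{t\alpha,\|\varphi|_B\|\}.
\]
Letting $t\to\infty$ gives $\alpha=0$, as claimed.

Taking $\psi=\varphi P_i$, we see that every positive functional which vanishes on $N$ also vanishes on $P_i(N)$. Thus $P_i(N)=N\cap X_i$.

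Let $N'\subseteq N$ be the closed ideal generated by these sets, and let $\theta\in X^*_+$ vanish on $N'$. For a finite set $F\subseteq I$, the functional $\varphi=\sum_{i\in F}\theta P_i$ vanishes on $A$, and it agrees with $\theta P_F$ on each $X_i$. By the claim, $\theta P_F$ vanishes on $A$. Since $P_Fa\to a$, so does $\theta$. Hence $N'=N$.
\end{proof}

\begin{theorem}\label{thm:refinement}
Suppose that $X=\bigfree_{i\in I}X_i=\bigfree_{j\in\Lambda}Y_j$, and put
\[
Z_{ij}=X/(\ker P_i+\ker Q_j).
\]
Then, lattice isometrically,
\[
X_i\simeq\bigfree_{j\in\Lambda}Z_{ij}\quad(i\in I)\qquad\text{and}\qquad Y_j\simeq\bigfree_{i\in I}Z_{ij}\quad(j\in\Lambda).
\]
\end{theorem}

\begin{proof}
Fix $j$, and apply Lemma~\ref{lem:ideal} with $B=Y_j$ and $N=\ker Q_j$. By the description of quotients of free products recalled in Section~\ref{sec:preliminaries},
\[
Y_j\simeq X/N\simeq\bigfree_{i\in I}X_i/(N\cap X_i)
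\]
lattice isometrically. Since $P_i$ is a contractive projection, the composition
\[
X\xrightarrow{\ P_i\ }X_i\longrightarrow X_i/(N\cap X_i)
\]
maps the open unit ball onto the open unit ball. Its kernel is $\ker P_i+N$, because $P_i(N)=N\cap X_i$. In particular this sum is closed, and $X_i/(N\cap X_i)$ is lattice isometric to $Z_{ij}$. This proves the second formula, and the first follows by symmetry.
\end{proof}

We call a non-zero Banach lattice \emph{isometrically indecomposable} if it is not lattice isometric to a free product of two non-zero Banach lattices.

\begin{corollary}
Let $X$ be a non-zero Banach lattice.
\begin{enumerate}
\item Any two decompositions of $X$ into isometrically indecomposable factors have the same factors, up to lattice isometry and relabeling.
\item If $X^*$ is order continuous, then $X$ has such a decomposition, and it is finite.
\end{enumerate}
\end{corollary}

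\begin{proof}
If all the $X_i$ and $Y_j$ in Theorem~\ref{thm:refinement} are isometrically indecomposable, then each row and each column of $(Z_{ij})$ has exactly one non-zero entry. This gives (1).

For (2), suppose that $A_0=X$ is not a finite free product of isometrically indecomposable lattices. Then $A_0=B_1\ast A_1$, where both factors are non-zero and $A_1$ is again not such a product. Continuing, we obtain
\[
X=B_1\ast\dots\ast B_n\ast A_n,\qquad A_{n-1}=B_n\ast A_n,\qquad B_n\neq\{0\}.
\]
Compose a positive norm-one functional on $B_n$ with the canonical projection onto $B_n$. This gives $\varphi_n\in X^*_+$ of norm one, which vanishes on $B_1,\dots,B_{n-1}$ and on $A_n$. By Lemma~\ref{lem:domination}(2), $\|\varphi_1+\dots+\varphi_n\|=1$ for every $n$. These partial sums increase and are bounded, so they have a supremum in $X^*$. By order continuity they converge in norm, which contradicts $\|\varphi_n\|=1$.
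\end{proof}

\end{document}
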